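\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\def\B{\mathbb{B}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\S{\Sigma}
\def\e{\epsilon}
\def\g{\gamma}
\def\d{\delta}
\def\D{\Delta}
\def\G{\Gamma}
\def\a{\alpha}
\def\f{\varphi}
\def\K{\mathcal{K}}
\def\T{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Quasisymmetric double domes are bi-Lipschitz spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a planar Jordan domain $\Omega$ and an arbitrary homeomorphism $\f$ of $[0,\infty)$, let $\S(\Omega,\f)$ be the union of the graphs of $\pm\f(\dist(\cdot,\partial\Omega))$ over $\overline\Omega$. We determine all pairs $(\Omega,\f)$ for which this surface is quasisymmetric to $\mathbb S^2$, and we prove that it is then the image of $\mathbb S^2$ under a bi-Lipschitz homeomorphism of $\R^3$. This extends a theorem of Vellis from the powers $\f(t)=t^\a$ to all $\f$, with a conclusion that is stronger already for the powers.
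\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A surface in $\R^3$ is a \emph{quasisymmetric sphere} if it admits a quasisymmetric parametrization by $\mathbb S^2$. It is a \emph{quasisphere} if it is the image of $\mathbb S^2$ under a quasiconformal homeomorphism of $\R^3$, and we call it a \emph{bi-Lipschitz sphere} if this homeomorphism of $\R^3$ can be taken bi-Lipschitz. By a theorem of Bonk and Kleiner \cite{BK}, every Ahlfors $2$-regular, linearly locally connected (LLC) metric $2$-sphere is a quasisymmetric sphere. These two conditions do not provide a map of the surrounding space. Nor do they provide a bi-Lipschitz parametrization, as examples of Laakso \cite{La} and Bishop \cite{Bi} show.

We study these notions for the double domes of Vellis and Wu \cite{VW2}. Let $\Omega\subset\R^2$ be a bounded Jordan domain, and write
\[ \G=\partial\Omega,\qquad d(x)=\dist(x,\R^2\setminus\Omega),\qquad R=\max d,\qquad \g_t=\{d=t\}\quad(t>0).\]
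A \emph{gauge} is any homeomorphism $\f$ of $[0,\infty)$, and the associated double dome is
\[ \S(\Omega,\f)=\{(x,z)\colon x\in\overline\Omega,\ |z|=\f(d(x))\}.\]

Vellis and Wu proved that $\S(\Omega,t)$ is a quasisphere exactly when $\G$ is a quasicircle. They also considered the class $\mathcal F$ of gauges that satisfy $\liminf_{t\to0}\f(t)/t>0$ and are Lipschitz on $[r,\infty)$ for each $r>0$. They showed that $\S(\Omega,\f)$ is a quasisymmetric sphere for \emph{all} $\f\in\mathcal F$ exactly when the sets $\g_t$ are uniform chord-arc curves for small $t$ \cite[Theorems 1.1 and 1.2]{VW2}. Vellis \cite[Theorem 1.2]{V} then treated the individual gauges $t^\a$, $0<\a<1$. He proved that three conditions are equivalent: $\S(\Omega,t^\a)$ is a quasisymmetric sphere; it is LLC and $2$-regular; $\Omega$ has the LQC property and $\G$ is a weak chord-arc curve. Here the \emph{LQC property} means that $\G$ and the sets $\g_t$, for small $t$, are uniform quasicircles. The \emph{weak chord-arc} condition means that a subarc of diameter $r\le1$ is covered by $O(1/r)$ subarcs of diameter at most $r^2$. In the last two theorems the parametrization is supplied by the theorem of Bonk and Kleiner.

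We remove all assumptions on the gauge, and we construct a bi-Lipschitz map of the whole space.

\begin{thm}\label{thm:BL}
For every Jordan domain $\Omega$ and every gauge $\f$, the surface $\S(\Omega,\f)$ is a quasisymmetric sphere if and only if it is a bi-Lipschitz sphere.
\end{thm}

Two conditions describe the pairs $(\Omega,\f)$ for which this happens. We say that $\G$ is a \emph{$\f$-chord-arc curve} if there is $M\geq1$ such that, for all $x\in\G$ and $t\in(0,R]$,
\begin{equation}\label{eq:CA}
\G\cap B^2(x,\f(t))\text{ can be covered by at most }M\f(t)/t\text{ discs of radius }t.
\end{equation}
This forces $\f(t)\ge t/M$ on $(0,R]$. For quasicircles and $\f(t)=\sqrt t$ it is the weak chord-arc condition.

The second condition takes the place of the LQC property. For $x\in\Omega$ let
\[ N(x)=\{(x-p)/d(x)\colon p\in\G,\ |x-p|=d(x)\}.\]
Following Chazal, Cohen-Steiner and Lieutier \cite{CCL}, call $x$ a \emph{$\mu$-critical point}, and $d(x)$ a \emph{$\mu$-critical value}, if the convex hull of $N(x)$ contains a vector of length at most $\mu$. We say that $\Omega$ has the \emph{$\f$-level property} if there is $K\ge2$ such that, whenever $t\in(0,R]$ and $t-t/K\le s\le t$,
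\begin{align}
\f(t)-\f(s)&\le K(t-s) &&\text{if $t$ is a $1/K$-critical value},\label{eq:L1}\\
\f(t)-\f(s)&\le Kt &&\text{if $\g_t$ is disconnected}.\label{eq:L2}
\end{align}
The first inequality excludes thin ridges and spikes. The second excludes tall towers over separate components of a level set. Both become weaker as $K$ increases.

\begin{thm}\label{thm:main}
For a Jordan domain $\Omega$ and a gauge $\f$, the following statements about $\S=\S(\Omega,\f)$ are equivalent.
\begin{enumerate}
\item $\S$ is a quasisymmetric sphere.
\item $\S$ is LLC and Ahlfors $2$-regular.
\item $\S$ is a quasisphere.
\item $\S$ is a bi-Lipschitz sphere.
\item $\G$ is a $\f$-chord-arc quasicircle and $\Omega$ has the $\f$-level property.
\end{enumerate}
\end{thm}

The theorem is quantitative. If $\diam\G=1$, the bi-Lipschitz constant in (4) depends only on $K$, $M$, the quasicircle constant of $\G$ and an upper bound for $\f(R)$. These four numbers are in turn controlled by the distortion function in (1).

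Together with the theorem of Vellis, this gives the following. To our knowledge, even the quasisphere conclusion is new.

\begin{cor}\label{cor:power}
For $\a\in(0,1)$, the surface $\S(\Omega,t^\a)$ is a bi-Lipschitz sphere, or equivalently a quasisphere, if and only if $\Omega$ has the LQC property and $\G$ is a weak chord-arc curve.
\end{cor}

The restriction on dimension in \cite[Theorem 1.3]{V} also extends to general gauges.

\begin{cor}\label{cor:assouad}
If $\S(\Omega,\f)$ is a quasisymmetric sphere and $\f(t)/t\to\infty$ as $t\to0$, then the Assouad dimension of $\G$ is $1$.
\end{cor}

The main work is the implication from (5) to (4). We first collect the non-Lipschitz part of the dome into vertical walls over a lacunary family of level curves. We then replace $d$ by a comparable function whose small level sets are all Jordan curves and include these ones. Condition \eqref{eq:CA} gives bi-Lipschitz coordinates for the new function in a band as wide as the walls are tall, and in these coordinates the walls can be tilted. What remains is the double cone $\S(\Omega,t)$, which we flatten by turning space about $\G$.

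Section \ref{sec:prelim} contains background, and the coordinates are constructed in Section \ref{sec:collars}. The results above are proved in Section \ref{sec:proofs}. Section \ref{sec:examples} gives examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}
We write $B^n(x,r)$ for open balls, $\ell$ for length, and $\widehat\R^n$ for $\R^n\cup\{\infty\}$ with the spherical metric. The plane $\R^2$ is identified with $\R^2\times\{0\}$. The notation $u\lesssim v$ means $u\le Cv$, and $u\simeq v$ means $u\lesssim v\lesssim u$; the dependence of $C$ is specified where the notation is used.

An embedding $F$ is \emph{$\eta$-quasisymmetric}, for a homeomorphism $\eta$ of $[0,\infty)$, if $|x-a|\le t|x-b|$ implies $|F(x)-F(a)|\le\eta(t)|F(x)-F(b)|$. Quasiconformal homeomorphisms of $\R^n$, $n\ge 2$, are quasisymmetric, quantitatively. By \cite{Ah}, $\G$ is a quasicircle if and only if, for some $C_0$,
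\begin{equation}\label{eq:2pt}
\text{any $x,y\in\G$ are joined by a subarc of diameter at most }C_0|x-y|.
\end{equation}

A metric space $X$ is \emph{Ahlfors $2$-regular} if $\mathcal H^2(B(x,r))\simeq r^2$ for $0<r\le\diam X$. It is \emph{LLC} if, for some $\lambda$, any two points of a ball $B(x,r)$ lie in a continuum in $B(x,\lambda r)$, and any two points outside $B(x,r)$ lie in a continuum outside $B(x,r/\lambda)$. Quasisymmetric spheres are LLC.

An embedding is \emph{piecewise $L$-bi-Lipschitz} if its domain is a countable union of sets on each of which it is $L$-bi-Lipschitz. Inverses and compositions of such maps are again piecewise bi-Lipschitz. We use the next fact repeatedly.

\begin{lem}\label{lem:glue}
A continuous map $h$ from a geodesic space to a metric space is $L$-Lipschitz if it is $L$-Lipschitz on each member of a countable cover.
\end{lem}

\begin{proof}
By continuity the members may be taken closed, and then replaced by disjoint Borel subsets. Hence $\mathcal H^1(h(I))\le L\mathcal H^1(I)$ for each geodesic segment $I$. Since $h(I)$ is connected, its diameter is at most $\mathcal H^1(h(I))$.
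\end{proof}

We need two extension theorems.

\begin{thm}[Tukia {\cite[Theorem A]{Tu}}]\label{thm:Tukia}
An $L$-bi-Lipschitz embedding of the boundary of a square into $\R^2$ extends to an $L'$-bi-Lipschitz homeomorphism of $\R^2$, where $L'$ depends only on $L$.
\end{thm}

\begin{thm}[Tukia--V\"ais\"al\"a {\cite[Section 3]{TV}}]\label{thm:TV}
A quasiconformal homeomorphism of $\R^2$ extends to a homeomorphism of $\R^2\times[0,\infty)$ which, in the open half-space, is quasiconformal and is bi-Lipschitz for the hyperbolic metric. The constants depend only on the dilatation of the given map.
\end{thm}

\subsection{Quasidisks}\label{sec:qdisk}
Suppose that $\G$ satisfies \eqref{eq:2pt} and $\diam\G=1$. Constants in this subsection depend only on $C_0$.

After a translation of $\Omega$, there is a bi-Lipschitz involution $\iota$ of $\widehat\R^2$ that fixes $\G$ pointwise, interchanges its two sides and sends $0$ to $\infty$. This is the reflection of Ahlfors \cite{Ah} for quasicircles through $\infty$, conjugated by an inversion centered on $\G$. We then call $\Omega$ \emph{normalized}. In Euclidean terms,
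\begin{equation}\label{eq:iota}
|\iota(x)|\simeq\frac1{|x|},\qquad |\iota(x)-\iota(y)|\simeq\frac{|x-y|}{|x||y|}.
\end{equation}
In particular $d(0)\simeq R\simeq1$.

Let $f\colon\B^2\to\Omega$ be conformal with $f(0)=0$, and extend it by $f(x)=\iota(f(x/|x|^2))$. This is a quasiconformal, hence quasisymmetric, homeomorphism of $\R^2$. Koebe's distortion theorem and \eqref{eq:iota} give $|f(x)|\simeq|x|$ and, for $x\notin\mathbb S^1$,
\begin{equation}\label{eq:koebe}
|f(a)-f(b)|\simeq\frac{\diam f(B_x)}{\diam B_x}|a-b|,\qquad a,b\in B_x=B^2(x,\tfrac12\dist(x,\mathbb S^1)).
\end{equation}
By quasisymmetry,
\begin{equation}\label{eq:radial}
d(f(r\zeta))\simeq|f(r\zeta)-f(\zeta)|,\qquad \zeta\in\mathbb S^1,\ 0\le r<1.
\end{equation}
The image of each radius meets $\g_t$ if $t\le d(0)$. As $d(0)\simeq1$, there is $C_1\ge1$ such that the Hausdorff distance satisfies
\begin{equation}\label{eq:haus}
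\dist_H(\G,\g_t)\le C_1t,\qquad 0<t\le R.
\end{equation}
This last estimate is independent of the normalization.

\subsection{Geometry of level sets}
Put $\D_t=\{d>t\}$. If $x\in\Omega$ and $n\in N(x)$, then $d$ decreases at unit speed along the segment from $x$ to $x-d(x)n\in\G$. Measuring distance to this point of $\G$ gives
\begin{equation}\label{eq:concave}
d(y)\le d(x)+\langle y-x,n\rangle+\frac{|y-x|^2}{2d(x)},\qquad y\in\R^2.
\end{equation}
The one-sided derivative of $d$ at $x$ in the direction $v$ is $\min_{n\in N(x)}\langle v,n\rangle$. By separation of convex sets, $x$ is $\mu$-critical if and only if
\begin{equation}\label{eq:crit}
\min_{n\in N(x)}\langle v,n\rangle\le\mu|v|\qquad\text{for all }v\in\R^2.
\end{equation}
Thus $R$ is a $\mu$-critical value. Since $N$ is upper semicontinuous, the set of $\mu$-critical values is closed in $(0,R]$.

\begin{lem}[{\cite[Lemma 4.1]{VW1}}]\label{lem:subarc}
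If $\g_t$ is a Jordan curve and $\sigma$ is a closed subarc of $\G$, then $\{x\in\g_t\colon\dist(x,\sigma)=t\}$, when nonempty, is a subarc of $\g_t$.
\end{lem}

\section{Collars and the $\f$-chord-arc property}\label{sec:collars}

An \emph{$L$-collar} is a piecewise $L$-bi-Lipschitz embedding $G\colon X\times[a,b]\to\R^2$, where $X$ is a metric space homeomorphic to a finite union of disjoint circles. The set $G(X\times(a,b))$ is open, by invariance of domain. The collar is \emph{adapted} to a function $\rho\colon\R^2\to\R$ on $[a',b']$ if
\[ \min\{a'-a,\,b-b'\}\ge(b-a)/L\]
and there is a set $Z$, disjoint from the image of $G$, such that
\[ \{\rho>t\}=Z\cup G(X\times(t,b])\qquad\text{for all }t\in[a',b'].\]
We construct thin collars adapted to $d$, and then wide collars adapted to a modification of $d$.

\subsection{A covering estimate}
Condition \eqref{eq:CA} passes to intermediate scales.

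\begin{lem}\label{lem:cover}
Suppose that \eqref{eq:CA} holds. Let $\Lambda\ge1$, $t\in(0,R]$ and $t/\Lambda\le s\le r\le\Lambda\f(t)$. Then, for each $x\in\R^2$, the set $\G\cap B^2(x,r)$ can be covered by at most $Cr/s$ discs of radius $s$, where $C$ depends only on $M$ and $\Lambda$.
\end{lem}

\begin{proof}
Let $\tau=\f^{-1}(r/\Lambda)$, so that $\tau\le t\le\Lambda s$. The set $\G\cap B^2(x,2r)$ is covered by boundedly many discs of radius $\f(\tau)$ centered on $\G$. By \eqref{eq:CA}, it is therefore covered by $\lesssim r/\tau$ discs of radius $\tau/(10\Lambda)\le s/10$.

Let $E$ be a maximal $s$-separated subset of $\G\cap B^2(x,r)$; we may assume that it has at least two points. Through each point of $E$ take a subarc of $\G$ of diameter $s/3$. No disc of the cover meets two of these arcs, and each arc meets $\gtrsim s/\tau$ discs. Hence $E$ has $\lesssim r/s$ points.
\end{proof}

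\subsection{Collars of level sets}
The next lemma is a scale-invariant form of the isotopy lemma for distance functions, which goes back to \cite{GS}; see \cite{CCL} for the role of $\mu$. Note that $s$ itself may be a critical value.

\begin{lem}\label{lem:flow}
For each $\mu\in(0,1)$ there are $c\in(0,1/4)$ and $L_0\geq1$ with the following property. Suppose that $0<\d\le\mu^2s$, that $s+\d\le R$, and that $(s,s+\d)$ contains no $\mu$-critical value.
\begin{enumerate}
\item There is an $L_0$-collar $G\colon X\times[s-2c\d,s+2c\d]\to\Omega$, adapted to $d$ on $[s,s+c\d]$, with $G(X\times\{t\})=\g_t$ for $s<t\le s+2c\d$.
\item If $s<t\le s+c\d$, any $x,y\in\g_t$ with $|x-y|\le c\d$ are joined in $\g_t$ by a path of length at most $L_0|x-y|$.
\end{enumerate}
\end{lem}

\begin{proof}
Constants depend only on $\mu$. Let $X=\partial\D_s$. We claim that for each $x\in X$ there is $y$ with
\begin{equation}\label{eq:ascent}
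d(y)\ge s+\d,\qquad |y-x|\le\d/\mu .
\end{equation}
By compactness it suffices to prove this for $x\in\D_s$. Let $y$ maximize $\min\{d(y),s+\d\}-\mu|y-x|$. The maximum exceeds $s$, so $d(y)>s$ and $|y-x|\le\d/\mu$. If $d(y)<s+\d$, then \eqref{eq:crit} fails at $y$, and a small displacement of $y$ increases the expression. This proves the claim.

Take a maximal $\d/32$-separated set $\{x_i\}\subset X$ and corresponding points $y_i$ as in \eqref{eq:ascent}. For $w\in B^2(x_i,\d/8)$ and $n\in N(w)$, inequality \eqref{eq:concave} gives
\[ \langle y_i-w,n\rangle\ge\frac{7\d}8-\frac{(9\d/(8\mu))^2}{7s/4}\ge\Big(\frac78-\frac{81}{112}\Big)\d>\frac\d7 .\]
Choose smooth functions $0\le\chi_i\le1$, supported in $B^2(x_i,\d/8)$ and equal to $1$ on $B^2(x_i,3\d/32)$, with $|\nabla\chi_i|\lesssim1/\d$. The vector field
\[ V(w)=\sum_i\chi_i(w)\frac{y_i-w}{\d}\]
satisfies $|V|\lesssim1$ and $|DV|\lesssim1/\d$. Its flow $\Phi_\tau(w)$ is therefore uniformly Lipschitz in $(w,\tau)$ for $|\tau|\le\d$. In the open $\d/16$-neighborhood $U$ of $X$, the function $d$ increases along the flow at rate at least $1/7$. In particular $U\cap\g_s=X$. In a flow box, $X$ is thus a continuous graph over a transversal, so $X$ is a compact $1$-manifold.

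Let $U'$ be the open $c_1\d$-neighborhood of $X$, with $c_1<1/16$ so small that $\Phi_\tau(U')\subset U$ for $|\tau|\le14c_1\d$. For $w\in U'$ and $|t-s|\le c_1\d$ there is a unique time $\tau(w,t)$ in this range with $d(\Phi_{\tau(w,t)}(w))=t$. The lower bound on the rate gives
\[ |\tau(w,t)-\tau(w',t')|\le 7|d(\Phi_{\tau(w,t)}(w'))-t'|\lesssim|w-w'|+|t-t'|.\]
Hence $P(w,t)=\Phi_{\tau(w,t)}(w)$ is uniformly Lipschitz.

Choose $c<c_1/3$ so small that $P$ maps $X\times[s-2c\d,s+2c\d]$ into $U'$, and let $G$ be this restriction of $P$. Its image is $\{w\in U'\colon|d(w)-s|\le2c\d\}$, and its inverse is the Lipschitz map $w\mapsto(P(w,s),d(w))$. For $t>s$, each point of $\g_t$ is within distance $t-s$ of $X$. This proves (1). In (2), the segment $[x,y]$ lies in $U'$, and its image under $P(\cdot,t)$ is the required path.
\end{proof}

\subsection{Approximating curves}
For the rest of this section, $\Omega$ is a normalized quasidisk and $\mu\in(0,1)$ is fixed. Constants depend only on $C_0$ and $\mu$ unless stated otherwise. Let $c$ be as in Lemma \ref{lem:flow}, and put $q=1+c\mu^2$. We call $\tau=qs$ a \emph{good level} if $\g_\tau$ is connected and $(s,s+\mu^2s)$ is a subinterval of $(0,R)$ without $\mu$-critical values. By Lemma \ref{lem:flow}, $\g_\tau$ is then a Jordan curve.

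A Jordan curve $\G'$ is an \emph{$(L,t)$-curve} if it lies in $\{t/L\le d\le t\}$, its interior contains $\D_t$, and
\begin{equation}\label{eq:quad}
\text{any $x,y\in\G'$ are joined by a subarc of length at most }L|x-y|\Big(1+\frac{|x-y|}t\Big).
\end{equation}
In the interior of such a curve $d\ge t/L$, because the segment from an interior point to a nearest point of $\G$ crosses $\G'$. If $2t\le R$, then $\G'$ separates $\G$ from $\g_{2t}$, and so $\dist_H(\G,\G')\le 2C_1t$ by \eqref{eq:haus}.

\begin{lem}\label{lem:curves}
There is $L\ge1$ such that an $(L,t)$-curve exists for every $t\le1/L$, and $\g_t$ is an $(L,t)$-curve for every good level $t$.
\end{lem}

\begin{proof}
Condition \eqref{eq:quad} follows from two properties, in which $c'>0$ is a constant:
\begin{enumerate}
\item[(i)] points $x,y\in\G'$ with $|x-y|\le c't$ are joined by a subarc of length $\lesssim|x-y|$;
\item[(ii)] any $x,y\in\G'$ are joined by a subarc of diameter $\lesssim|x-y|+t$.
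\end{enumerate}
Indeed, by (i) the part of $\G'$ in a disc of diameter $c't$ has length $\lesssim t$. So the part in a disc of radius $r\gtrsim t$ has length $\lesssim r^2/t$, and we apply this to the arc in (ii).

For a good level, (i) is Lemma \ref{lem:flow}(2). For (ii), take points of $\G$ nearest to $x$ and $y$. By \eqref{eq:2pt} they lie in a subarc $\sigma$ of diameter $\lesssim|x-y|+t$, and Lemma \ref{lem:subarc} applies to $\sigma$.

Now let $t$ be so small that $Z=f^{-1}(\{d\ge t\})$ contains $B^2(0,1/2)$. The function $h(\zeta)=\dist(\zeta,Z)$ on $\mathbb S^1$ is $1$-Lipschitz, with values in $(0,1/2]$. Hence any two points $a,b$ of the Jordan curve
\[ J=\{(1-h(\zeta))\zeta\colon\zeta\in\mathbb S^1\}\]
are joined by a subarc of length $\lesssim|a-b|$. Put $\G'=f(J)$. No point outside $J$ belongs to $Z$, so $d\le t$ on $\G'$ and outside it. If $w\in Z$ is nearest to $\zeta$, quasisymmetry and \eqref{eq:radial} give
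\[ t\le|f(w)-f(\zeta)|\lesssim d\big(f((1-h(\zeta))\zeta)\big).\]
Property (ii) follows from quasisymmetry. Finally, if $a,b\in J$ and $|f(a)-f(b)|\le c't$ with $c'$ small, then $|a-b|/(1-|a|)$ is small, again by quasisymmetry. The shorter subarc of $J$ from $a$ to $b$ then lies in $B_a$, and (i) follows from \eqref{eq:koebe}.
\end{proof}

The region between two such curves of comparable scales is a product.

\begin{lem}\label{lem:annulus}
For each $L_1\geq 1$ there is $L_2$ with the following property. Let $\G',\G''$ be nested Jordan curves that satisfy \eqref{eq:quad} with constant $L_1$, and suppose that
\[ \dist(\G',\G'')\ge t/L_1,\qquad\dist_H(\G',\G'')\le L_1t,\qquad\diam\G'\ge L_2t.\]
Then the closed annulus between them is the image of an $L_2$-collar $G$ on $(\R/\ell(\G')\Z)\times[0,t]$, where $G(\cdot,t)$ parametrizes $\G'$ by arclength.
\end{lem}

\begin{proof}
Scale so that $t=1$. Constants depend only on $L_1$, and $\diam\G'$ is assumed large compared with all of them. Choose $a_1,\dots,a_n\in\G'$, in cyclic order, dividing $\G'$ into arcs with lengths in $[\Lambda,2\Lambda]$. By \eqref{eq:quad}, if the constant $\Lambda$ is large, these points are at mutual distance at least $10L_1$. Let $(x_i,y_i)$ minimize
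\[ |x-y|+\tfrac12|x-a_i|,\qquad(x,y)\in\G'\times\G''.\]
The minimum is at most $L_1$, so $[x_i,y_i]$ lies within distance $2L_1$ of $a_i$. These segments are therefore at mutual distance at least $6L_1$. By \eqref{eq:quad}, for large $\Lambda$ the points $x_i$ are in cyclic order and divide $\G'$ into arcs with lengths in $[\Lambda/2,3\Lambda]$.

Let $w\in[x_i,y_i]$. For $x\in\G'$, minimality gives $|x-y_i|\ge|x_i-y_i|-\frac12|x-x_i|$. Hence
\[ |x-w|\ge|x_i-w|-\tfrac12|x-x_i|\ge\tfrac12|x_i-w|-\tfrac12|x-w|.\]
Also, $y_i$ is a point of $\G''$ nearest to $x_i$. Thus
\begin{equation}\label{eq:nontang}
\dist(w,\G')\ge\tfrac13|w-x_i|,\qquad\dist(w,\G'')=|w-y_i|.
\end{equation}
It follows that the segments are crosscuts, which divide the annulus into Jordan quadrilaterals $Q_i$ with vertices $x_i,x_{i+1},y_{i+1},y_i$.

By \eqref{eq:quad}, one of the arcs of $\G''$ from $y_i$ to $y_{i+1}$ has length $\lesssim1$. It is the side of $Q_i$, since otherwise it would contain every $y_j$ and we would have $\diam\G'\lesssim1$. So all four sides of $Q_i$ have length $\simeq1$. Each curved side is shorter than half of its curve, so \eqref{eq:quad} shows that arclength on it is comparable to Euclidean distance. Opposite sides are at distance $\gtrsim1$. If $w,w'$ lie on adjacent sides with common vertex $v$, then $|w-v|+|v-w'|\le7|w-w'|$ by \eqref{eq:nontang}.

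Consequently the map from the boundary of $[i,i+1]\times[0,1]$ onto $\partial Q_i$ that has constant speed on each side, and sends $(i,1),(i+1,1)$ to $x_i,x_{i+1}$, is uniformly bi-Lipschitz. Extend it to the square by Theorem \ref{thm:Tukia}. The extensions agree on common sides and form a collar on $(\R/n\Z)\times[0,1]$. A bi-Lipschitz change of the first variable gives the arclength parametrization of $\G'$.
\end{proof}

\subsection{A modified distance function}
The wide collars are obtained by averaging arclength. The idea is that of the Beurling--Ahlfors extension \cite{BA}; compare the extension of bi-Lipschitz embeddings of a line in \cite{Tu2}. Here the second coordinate has to remain fixed.

\begin{prop}\label{prop:rho}
There is $t_*\in(0,R/4)$, depending only on $C_0$ and $\mu$, with the following property. Let $\T\subset(0,t_*]$ be a set of good levels such that $\tau'\ge q\tau$ whenever $\tau<\tau'$ belong to $\T$. Then there is a function $\rho\simeq d$ on $\R^2$, with Lipschitz constant $\lesssim1$, such that:
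\begin{enumerate}
\item $\{\rho>\tau\}=\D_\tau$ for all $\tau\in\T$;
\item if \eqref{eq:CA} holds and $0<2s\le r\le\min\{4t_*,8\f(2s)\}$, then there is an $L'$-collar adapted to $\rho$ on $[s,r/2]$, where $L'$ depends only on $C_0$, $\mu$ and $M$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L$ be as in Lemma \ref{lem:curves}. Let $t_0\le\min\{1/L,d(0)/2\}$ be small, and put $t_*=t_0/(4L)$. The constants below do not depend on $t_0$, and the smallness required of $t_0$ will depend only on $C_0$ and $\mu$.

\medskip

\emph{Step 1. Construction of $\rho$.} Among the numbers $t=t_0(2L)^{-i}$, $i\ge0$, keep those for which $[t/(2L),2t]$ is disjoint from $\T$; in particular $t_0$ is kept. List them together with the elements of $\T$ as $t_0>t_1>\cdots$. Then $q\le t_k/t_{k+1}\le8L^2$. Let $\G_k=\g_{t_k}$ if $t_k\in\T$, and let $\G_k$ be any $(L,t_k)$-curve otherwise. By the selection rule,
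\[ \min_{\G_k}d\ge qt_{k+1}.\]
Hence $\G_k$ lies inside $\G_{k+1}$, and both the distance and the Hausdorff distance between them are comparable to $t_k$. Moreover $\diam\G_k\ge1/2$ if $t_0$ is small.

Put $\ell_k=\ell(\G_k)$. For small $t_0$, Lemma \ref{lem:annulus} and an affine change of the second variable give collars $G_k$ on $(\R/\ell_k\Z)\times[t_{k+1},t_k]$, with uniform constants, onto the annuli between $\G_{k+1}$ and $\G_k$. We take $G_k(\cdot,t_k)$ to be a positively oriented arclength parametrization of $\G_k$. Inductively choose increasing homeomorphisms $\xi_k$ of $\R$, with $\xi_k(\theta+1)=\xi_k(\theta)+\ell_k$, so that the formulas
\[ g(\theta,t)=G_k(\xi_k(\theta),t),\qquad t_{k+1}\le t\le t_k,\]
agree at common values of $t$. Then $g$ is a homeomorphism from $(\R/\Z)\times(0,t_0]$ onto the part of $\Omega$ on or outside $\G_0$. Since collars change lengths by bounded factors, the maps $\xi_{k+1}\circ\xi_k^{-1}$ are uniformly bi-Lipschitz, and
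\begin{equation}\label{eq:vertical}
|g(\theta,t)-g(\theta,t')|\le C_2|t-t'|.
\end{equation}

Define $\rho(g(\theta,t))=t$. Put $\rho=t_0+\dist(\cdot,\G_0)$ inside $\G_0$, and $\rho=0$ off $\Omega$. On the $k$-th annulus $t_{k+1}/L\le d\le t_k$, and inside $\G_0$ we have $d\le\rho\le(L+1)d$. So $\rho\simeq d$, and $\rho$ is continuous. It is Lipschitz by Lemma \ref{lem:glue}. For $\tau\in\T$, both sets in (1) are the interior of the Jordan curve $\g_\tau$.

\medskip

\emph{Step 2. Comparison of arclengths.} By \eqref{eq:quad}, there is a constant $A\geq1$ such that every arc of $\G_k$ of length $At_k\le\ell_k/2$ has endpoints at distance at least $(2C_2+1)t_k$. Take $t_0$ so small that $At_k\le\ell_k/2$ for all $k$. This is the last restriction on $t_0$. From now on, constants may also depend on $M$.

Let $s,r$ be as in (2), and choose $m>n$ with $t_m<s\le t_{m-1}$ and $t_{n+1}<r\le t_n$. For $n\le k\le m$ put $h_k=\xi_m\circ\xi_k^{-1}$. We claim that
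\begin{equation}\label{eq:increment}
h_k(\xi+At_k)-h_k(\xi)\simeq t_k,\qquad\xi\in\R.
\end{equation}
The left side is the length of the arc $\sigma\subset\G_m$ that has the same range of $\theta$ as a given arc of $\G_k$ of length $At_k$. By \eqref{eq:vertical}, the endpoints of $\sigma$ are at distance at least $t_k$. This gives the lower bound.

Again by \eqref{eq:vertical}, $\diam\sigma\lesssim t_k$. We have $2s\simeq t_m\le t_k\lesssim\f(2s)$, and $\sigma$ lies within distance $t_m$ of $\G$. Lemma \ref{lem:cover} therefore shows that $\sigma$ is covered by $\lesssim t_k/t_m$ discs of radius $2t_m$. By \eqref{eq:quad}, each of them meets $\G_m$ in length $\lesssim t_m$. This proves \eqref{eq:increment}.

\medskip

\emph{Step 3. Averaging.} For $n\le k\le m$ define
\[ u_k(\theta)=\frac1{At_k}\int_0^{At_k}h_k(\xi_k(\theta)+\xi)\,d\xi .\]
Then $u_k(\theta+1)=u_k(\theta)+\ell_m$, and \eqref{eq:increment} gives
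\[ (u_k\circ\xi_k^{-1})'\simeq1,\qquad 0\le u_k-\xi_m\lesssim t_k.\]
Define $u$ on $\R\times[t_m,t_n]$ by $u(\theta,t_k)=u_k(\theta)$ and affine interpolation in $t$. For $n\le k<m$, both $u_k\circ\xi_k^{-1}$ and $u_{k+1}\circ\xi_k^{-1}$ are increasing and uniformly bi-Lipschitz, and they differ by $\lesssim t_k-t_{k+1}$. Hence
\[ (\xi,t)\mapsto(u(\xi_k^{-1}(\xi),t),t)\]
is a uniformly bi-Lipschitz homeomorphism of $\R\times[t_{k+1},t_k]$. It follows that
\[ G(u(\theta,t),t)=g(\theta,t)\]
defines a collar on $X\times[t_m,t_n]$, where $X=\R/\ell_m\Z$. Its constant is independent of $m-n$, and its second coordinate is $\rho$.

\medskip

\emph{Step 4. Extension across $\G$.} By \eqref{eq:iota}, $\iota$ is uniformly bi-Lipschitz on the image of $g$. So $\iota(G(\xi,-t))$ is a collar on $X\times[-t_n,-t_m]$. Lemma \ref{lem:annulus} applies to $\G_m$ and $\iota(\G_m)$, with $L_1$ depending only on $C_0$ and $\mu$; we take the smallness of $t_0$ in Step 1 to cover this application as well. It gives a collar of the annulus between these curves, with second variable in $[-t_m,t_m]$.

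Change the first variable in the middle collar to match $G$ along $\G_m$. Then change it in the outer collar to match along $\iota(\G_m)$. Both changes are piecewise bi-Lipschitz with uniform constants. We obtain a collar on $X\times[-t_n,t_n]$, which is adapted to $\rho$ on $[s,r/2]$ with $Z=\{\rho>t_n\}$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

In Theorem \ref{thm:main}, statement (4) clearly implies (2) and (3). Statement (3) implies (1) because quasiconformal maps of $\R^3$ are quasisymmetric, and (2) implies (1) by \cite[Theorem 1.1]{BK}. We show that (1) implies (5) in Section \ref{sec:nec}, and that (5) implies (4) in Sections \ref{sec:deform}--\ref{sec:suff}. Theorem \ref{thm:BL} is part of Theorem \ref{thm:main}, and Corollary \ref{cor:power} follows from it and \cite[Theorem 1.2]{V}.

\subsection{Necessity of the conditions}\label{sec:nec}
If $\S=\S(\Omega,\f)$ is LLC, there is $\lambda\ge1$ such that:
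\begin{enumerate}
\item[(A)] any $p,p'\in\S$ lie in a continuum in $\S$ of diameter at most $\lambda|p-p'|$;
\item[(B)] if a compact set $E\subset\S$ separates $p$ from $p'$ in $\S$, then one of these points is within distance $\lambda\diam E$ of $E$.
\end{enumerate}

\begin{prop}\label{prop:LLC}
If $\S$ is LLC, then $\G$ is a quasicircle, $\f(t)\gtrsim t$ on $(0,R]$, $\f(R)\lesssim\diam\G$, and $\Omega$ has the $\f$-level property. The constants depend only on $\lambda$.
\end{prop}

\begin{proof}
For the first claim we follow \cite[Lemma 4.6]{V}. Join $x,y\in\G$ by a continuum as in (A), and let $E$ be its union with its mirror image in $\R^2$. Then $\diam E\le2\lambda|x-y|$. Any path in $\S$ between the two arcs of $\G\setminus\{x,y\}$ meets $E$, because the projections to $\overline\Omega$ meet. By (B), one of these arcs lies within distance $2\lambda^2|x-y|$ of $E$. This gives \eqref{eq:2pt}.

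For $x\in\g_t$, the curve $\G$ separates the points $(x,\pm\f(t))$. Thus (A) gives $t\le2\lambda\f(t)$, and (B) gives $\f(t)\le\lambda\diam\G$.

\medskip

\emph{Proof of \eqref{eq:L1}.} Let $K$ be large. Suppose that $\g_t$ contains a $1/K$-critical point, which we place at the origin, and that
\[ 0<\d=t-s\le t/K,\qquad h=\f(t)-\f(s)>K\d.\]
Put $r=\sqrt K\d$ and $\e=2/\sqrt K$. Define $s_1$ by $\f(s_1)=\f(s)+h/2$, and let $U$ be the component of $\D_{s_1}$ containing $0$. The set $\partial U\times\{\f(s_1)\}$ separates the points $(0,\pm\f(t))$ and has distance at least $h/2$ from both. If $U\subset B^2(0,r)$, then (B) gives $h/2\le2\lambda r$, which is false for large $K$. So, after a rotation, there is an arc $\beta\subset U\cap\overline{B}{}^2(0,r)$ from $0$ to $(r,0)$.

Let $Y=\{y\colon|y|\le r,\ d(y)\ge s\}$, a set containing $\beta$. By \eqref{eq:concave},
\begin{equation}\label{eq:halfplane}
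\langle y,n\rangle\ge-\d-\frac{r^2}{2t}\ge-2\d=-\e r,\qquad y\in Y,\ n\in N(0).
\end{equation}
In particular $n_1\ge-\e$ for all $n=(n_1,n_2)\in N(0)$. By \eqref{eq:crit} with $v=(1,\mp4\e)$, there are $n^\pm\in N(0)$ with
\[ n_1^\pm\mp4\e n_2^\pm\le2/K\le\e.\]
Hence $|n_1^\pm|\le5\e$ and $\pm n_2^\pm\ge-1/2$. Since $n^\pm$ are unit vectors and $\e$ is small, in fact $\pm n_2^\pm>1/2$. Substituting $n^\pm$ in \eqref{eq:halfplane}, we obtain
\[ Y\subset\{|y_2|<24\d\}.\]

Thus $\beta$ separates the points $b_\pm=(r/2,\pm24\d)$ in the strip $\{0<y_1<r\}$, and $d(b_\pm)<s$. Let $a_\pm$ be the point of $[b_-,b_+]\cap\g_s$ nearest to $b_\pm$. The segments $[b_\pm,a_\pm]$ miss $\beta$. By (A), the points $(a_\pm,\f(s))$ lie in a continuum in $\S$ of diameter at most $48\lambda\d$. For large $K$ this is less than $r/2$ and $h/2$. The projection of the continuum therefore stays in the strip and in $\{d<s_1\}$. Together with the two segments, it joins $b_-$ to $b_+$ in the strip without meeting $\beta$. This is a contradiction.

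\medskip

\emph{Proof of \eqref{eq:L2}.} Suppose that \eqref{eq:L1} holds with constant $1/\mu\geq2$, and let $c$ be as in Lemma \ref{lem:flow}. Let $K$ be much larger, put $s=t-t/K$, and assume that $h=\f(t)-\f(s)>Kt$. We show that $\g_t$ is connected. Define $s_j$ by $\f(s_j)=\f(s)+jh/3$, $j=1,2$.

By \eqref{eq:L1}, there is no $\mu$-critical value in $[s_1,(1+\mu)s]$. In particular $R>(1+\mu)s$. Put $\d=\mu^2s_1$. For large $K$ we have $s_1+\d\le(1+\mu)s$ and $t\le s_1+c\d$. Lemma \ref{lem:flow} then identifies $\{s_1<d\le t\}$ with $X\times(s_1,t]$, with $d$ as the second coordinate.

If $x,y\in\g_{s_2}$ and $|x-y|<Kt/(3\lambda)$, apply (A) to the points above them. Projecting, we obtain a continuum in $\{s_1<d<t\}$ that joins $x$ to $y$. So $x$ and $y$ lie in the same component of $\g_{s_2}$. On the other hand, by \eqref{eq:haus} and the connectedness of $\G$, any two points of $\g_{s_2}$ are joined by a finite chain in $\g_{s_2}$ with steps at most $3C_1t$. If $K>9\lambda C_1$, it follows that $\g_{s_2}$ is connected. Hence so are $X$ and $\g_t$.
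\end{proof}

The remaining condition follows from the length--area method of V\"ais\"al\"a \cite{Va}, which was applied to double domes in \cite{VW2,V}.

\begin{prop}\label{prop:CA}
If there is an $\eta$-quasisymmetric homeomorphism $F\colon\S\to\mathbb S^2$, then \eqref{eq:CA} holds with $M$ depending only on $\eta$.
\end{prop}

\begin{proof}
Fix $x\in\G$ and $t\in(0,R]$, and put $r=\f(t)$. By Proposition \ref{prop:LLC}, $r\gtrsim t$ and \eqref{eq:haus} holds. Let $\{a_1,\dots,a_N\}$ be a maximal $10C_1t$-separated subset of $\G\cap B^2(x,r)$. It suffices to prove that $N\lesssim r/t$.

Choose $y_i\in\g_t$ with $|y_i-a_i|\le C_1t$, and let $\sigma_i\subset\S$ be the arc above a shortest segment from $y_i$ to $\G$. It is congruent to the graph of $\f$ over $[0,t]$, so
\[ r\le\diam\sigma_i\le\ell(\sigma_i)\le r+t.\]
These arcs are at mutual distance at least $6t$. Cover each $\sigma_i$ by the balls $B_{ij}$ of $\S$ of radius $t$ centered at a maximal $t$-separated subset of $\sigma_i$. For each $i$ there are $\lesssim r/t$ of them. The balls $\frac12B_{ij}$ are pairwise disjoint, and all the $B_{ij}$ lie in a ball $B$ of $\S$ of radius $\lesssim r$.

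By quasisymmetry, $D=\diam F(B)\lesssim\diam F(\sigma_i)$, and $F(\frac12B_{ij})$ contains a spherical disc of radius $\gtrsim\diam F(B_{ij})$. The Cauchy--Schwarz inequality gives
\[ ND^2\lesssim\sum_i\Big(\sum_j\diam F(B_{ij})\Big)^2\lesssim\frac rt\sum_{i,j}\mathcal H^2(F(\tfrac12B_{ij}))\lesssim\frac rtD^2.\qedhere\]
\end{proof}

\subsection{Two deformations}\label{sec:deform}
For subsets of $\R^3$, write $E\sim E'$ if a bi-Lipschitz homeomorphism of $\R^3$ maps $E$ onto $E'$, with a constant depending only on the constants in the hypotheses. For nonnegative functions $u,\rho$ on $\R^2$ and $\psi$ on $[0,\infty)$, put
\[ \K(u)=\{(x,z)\colon|z|<u(x)\},\qquad W(\rho,\psi)=\{(x,z)\colon\rho(x)>\psi(|z|)\}.\]
The surface $\S(\Omega,\f)$ is the boundary of $\K(\f\circ d)=W(d,\f^{-1})$.

The first deformation is vertical; compare the treatment of slit domains in \cite[Section 4]{VW2}. The functions $u$ and $v$ need not be continuous.

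\begin{lem}\label{lem:vert}
Suppose that $u,v$ vanish off $\Omega$, that $u,v\ge d/L$, and that $u-v$ is $L$-Lipschitz. Then $\K(u)\sim\K(v)$.
\end{lem}

\begin{proof}
Comparing both functions with $\max\{u,v\}$, we may assume that $w=v-u\ge0$. Note that $w\le Ld$. Let $\theta$ be the nearest point projection of $\R$ onto $[-1,1]$. Define
\[ T(x,z)=\big(x,\ z+w(x)\,\theta(Lz/d(x))\big)\]
for $x\in\Omega$, and let $T$ be the identity elsewhere. The map is continuous. Since $w\le Ld$, its local Lipschitz constant in $\Omega\times\R$ is bounded, so $T$ is Lipschitz by Lemma \ref{lem:glue}. On each vertical line the last coordinate of $T$ increases at rate at least $1$. Hence $T$ is bi-Lipschitz. Finally, $T(x,\pm u(x))=(x,\pm v(x))$.
\end{proof}

The second deformation is horizontal.

\begin{lem}\label{lem:horiz}
Let $\psi_1,\psi_2$ be $L$-Lipschitz and equal outside a union of disjoint bounded open intervals $J\subset(0,\infty)$. Suppose that, for each $J$, some $L$-collar is adapted to $\rho$ on an interval containing $\psi_1(J)\cup\psi_2(J)$. Then $W(\rho,\psi_1)\sim W(\rho,\psi_2)$.
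\end{lem}

\begin{proof}
Fix $J$ and its collar $G\colon X\times[a,b]\to\R^2$. For $z\in\overline J$, let $h_z$ be the increasing homeomorphism of $[a,b]$ that sends $\psi_1(z)$ to $\psi_2(z)$ and is affine on each side of $\psi_1(z)$. Both values stay at distance at least $(b-a)/L$ from $a$ and $b$. Hence $(t,z)\mapsto(h_z(t),z)$ is uniformly bi-Lipschitz. Define
\[ H(G(\xi,t),z)=(G(\xi,h_z(t)),z),\]
and extend $H$ by the identity to the rest of the slab $\R^2\times\overline J$. This is a piecewise bi-Lipschitz homeomorphism of the slab, so it is uniformly bi-Lipschitz by Lemma \ref{lem:glue}. It fixes the two boundary planes pointwise. Since $G$ is adapted, $H$ maps $\{\rho>\psi_1(z)\}\times\{z\}$ onto $\{\rho>\psi_2(z)\}\times\{z\}$.

Use these maps in all the slabs and, symmetrically, in their mirror images, and use the identity elsewhere. Given two points not in a common slab, cut the segment between them where it leaves the slabs containing its endpoints. The ends of the middle piece are fixed. This shows that the resulting bijection and its inverse are Lipschitz.
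\end{proof}

\subsection{The double cone}\label{sec:cone}
We conjugate a bi-Lipschitz map that fixes a circle by a quasiconformal map, as Ahlfors did in constructing his reflection \cite{Ah}. The formula inside the cone and the use of shears outside it are from \cite[Section 4]{VW2}.

\begin{prop}\label{prop:cone}
If $\Omega$ is a normalized quasidisk, then $\K(d)\sim\B^3$.
\end{prop}

\begin{proof}
Constants depend only on $C_0$. Let $f$ be as in Section \ref{sec:qdisk}. For $p=(x,z)\in\R^3\setminus\mathbb S^1$ put
\[ r(p)=\dist(p,\mathbb S^1),\qquad\omega(p)=\frac{\diam f(B^2(x,r(p)))}{r(p)}.\]
By quasisymmetry, $\omega(p)\simeq\omega(p')$ if $|p-p'|\lesssim r(p)\simeq r(p')$. Since $|f(x)|\simeq|x|$, we also have $\omega(p)\simeq1$ if $r(p)\gtrsim1$. Consequently, if $T$ is a bi-Lipschitz homeomorphism of $\R^3$ or of $\widehat\R^3$, with an absolute constant, that fixes $\mathbb S^1$ pointwise, then
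\begin{equation}\label{eq:omega}
\omega(T(p))\simeq\omega(p)\qquad\text{wherever both sides are defined}.
\end{equation}
Say that a map $F$ has \emph{stretch $\omega$} on a set if that set is a countable union of sets on each of which $|F(p)-F(p')|\simeq\omega(p)|p-p'|$.

Let $E$ be the extension of $f$ from Theorem \ref{thm:TV}. By reflection it extends quasiconformally to $\R^3$, so it is quasisymmetric. Its last coordinate therefore satisfies
\[ E_3(x,z)\simeq\diam f(B^2(x,z))\simeq z\,\omega(x,z).\]
The second comparison follows from \eqref{eq:koebe} if $z\le\frac12\dist(x,\mathbb S^1)$, and from quasisymmetry otherwise. As $E$ is hyperbolically bi-Lipschitz, it has stretch $\omega$ on $\{z>0\}$. Quasisymmetry also gives $|E(p)|\simeq|p|$.

Let $d_0(x)=\max\{1-|x|,0\}$, and put
\[ T_0(x,z)=(x,z-d_0(x)),\qquad T_1(x,z)=(x,z+d(x)).\]
Define $F=T_1\circ E\circ T_0$ on $\{z\ge d_0(x)\}$, and symmetrically on $\{z\le-d_0(x)\}$. For $|x|<1$ and $|z|\le d_0(x)$ define
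\[ F(x,z)=(f(x),D(x)z),\qquad D(x)=\frac{d(f(x))}{1-|x|}.\]
The definitions agree where they overlap. They give a homeomorphism of $\R^3$ that extends $f$, maps $\K(d_0)$ onto $\K(d)$, and satisfies $1+|F(p)|\simeq1+|p|$.

On the closed cone, away from $\mathbb S^1$, we have $D(x)\simeq|f'(x)|\simeq\omega(x,z)$, and the local Lipschitz constant of $D$ is $\lesssim D(x)/(1-|x|)$. Since $|z|\le1-|x|$, the map $F$ has stretch $\omega$ there. Outside the closed cone it has stretch $\omega$ by \eqref{eq:omega} for $T_0$. Because $1+|F(p)|\simeq1+|p|$, the same estimates hold with spherical distances. Set $F(\infty)=\infty$.

Let $Q$ be the radial map, homogeneous of degree one, that takes $\K(d_0)$ onto $\B^3$, followed by the inversion in the sphere of center $(0,0,1)$ and radius $\sqrt2$. This is a bi-Lipschitz homeomorphism of $\widehat\R^3$ that fixes $\mathbb S^1$ pointwise and maps $\partial\K(d_0)$ onto $\widehat\R^2$. Put
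\[ H=F\circ Q\circ F^{-1}.\]
By \eqref{eq:omega} for $Q$, the stretch factors of $F$ and $F^{-1}$ cancel, so $H$ is piecewise bi-Lipschitz on $\widehat\R^3\setminus\G$. On $\G$ it is the identity. By Lemma \ref{lem:glue}, $H$ is a bi-Lipschitz homeomorphism of $\widehat\R^3$. It maps $\partial\K(d)$ onto $\widehat\R^2$.

The point $H(\infty)$ is at spherical distance $\gtrsim1$ from $\widehat\R^2$. So there is a M\"obius map $S$, with spherical bi-Lipschitz constant $\lesssim1$, that sends $\widehat\R^2$ to $\mathbb S^2$ and $H(\infty)$ to $\infty$. A bi-Lipschitz homeomorphism of $\widehat\R^3$ that fixes $\infty$ is bi-Lipschitz in the Euclidean metric, quantitatively. Thus $S\circ H$ is the required map.
\end{proof}

\subsection{Sufficiency of the conditions}\label{sec:suff}
Assume (5) of Theorem \ref{thm:main}. The conditions are unchanged when the surface is rescaled, so we may suppose that $\Omega$ is normalized. Constants depend on $C_0$, $K$, $M$ and an upper bound for $\f(R)$. By Proposition \ref{prop:cone}, it is enough to show that $\K(\f\circ d)\sim\K(d)$.

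\medskip

\emph{Reduction.} For every $\e\in(0,1]$, the gauge $t+\e\f(t)$ satisfies \eqref{eq:L1} and \eqref{eq:L2} with constant $K+1$. It is at most $(M+1)\f(t)$ on $[0,R]$, so by Lemma \ref{lem:cover} it satisfies \eqref{eq:CA} with a constant depending only on $M$. Put $\mu=1/(K+1)$, and let $c,q,t_*$ be the corresponding constants of Section \ref{sec:collars}. Take $\e=\min\{1,t_*/\f(R)\}$. A vertical scaling and Lemma \ref{lem:vert} give $\K(\f\circ d)\sim\K(d+\e\f\circ d)$. After renaming $\f$, $K$ and $M$, we may thus assume that $\mu=1/K$ and
\begin{equation}\label{eq:reduction}
\f(t)-t\text{ is increasing, and is at most $t_*$ on }[0,R].
\end{equation}
In particular $\psi=\f^{-1}$ is $1$-Lipschitz.

\medskip

\emph{Step 1. Forming the walls.} Let $\mathcal C\subset(0,R]$ be the set of $\mu$-critical values. Each component of $(0,R]\setminus\mathcal C$ is an interval $(a,b)$ with $b\in\mathcal C$. For $s\in[a,b]$ put
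\[ \d(s)=\min\{b-s,\mu^2s\},\qquad s^+=s+c\d(s).\]
The map $s\mapsto s^+$ is increasing, and its only possible fixed points are $0$ and $b$. Its iterates divide $(a,b)$ into intervals $I=(s,s^+]$. We start from $a$ if $a>0$, and use a two-sided orbit if $a=0$. By Lemma \ref{lem:flow}, each $I$ has an $L_0$-collar adapted to $d$ on $\overline I$.

Call $I$ \emph{special} if $\d(s)=\mu^2s$, $s^+\le t_*$ and $\g_{s^+}$ is connected. The set $\T$ of right endpoints of special intervals satisfies the hypotheses of Proposition \ref{prop:rho}. We claim that
\begin{equation}\label{eq:slope}
\f(s^+)-\f(s)\lesssim s^+-s\qquad\text{if $I$ is not special}.
\end{equation}
If $\d(s)=b-s$, then $s\ge b-b/K$, and \eqref{eq:L1} at $b$ bounds the left side by $K(b-s)=K(s^+-s)/c$. Otherwise $\d(s)=\mu^2s$, so $s^+-s\simeq s^+$. In that case the claim follows from \eqref{eq:reduction} if $s^+>t_*$, and from \eqref{eq:L2} if $\g_{s^+}$ is disconnected.

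Modify $\psi$ on each interval $[\f(s),\f(s^+)]$, keeping its endpoint values. If $I$ is not special, make it affine. If $I$ is special, replace it by $\min\{s+z-\f(s),s^+\}$. The resulting function $\tilde\psi$ is nondecreasing and $1$-Lipschitz. Lemma \ref{lem:horiz} gives
\begin{equation}\label{eq:step1}
\K(\f\circ d)=W(d,\psi)\sim W(d,\tilde\psi)=\K(\tilde\f\circ d),
\end{equation}
where $\tilde\f(t)=\min\{z\colon\tilde\psi(z)=t\}\ge t$. The function $\tilde\f$ is increasing and left continuous, and it equals $\f$ on $\mathcal C$. Its only jumps are at the points $\tau=s^+\in\T$, and their sizes are
\[ w_\tau=\f(s^+)-\f(s)-(s^+-s).\]

We claim that the continuous nondecreasing function
\[ \kappa(t)=\tilde\f(t)-\sum_{\tau\in\T,\ \tau<t}w_\tau\]
has Lipschitz constant $\lesssim1$ on $[0,R]$. By the monotonicity theorem for Dini derivatives, it suffices to bound its lower left derivative at every $t\in(0,R]$. On each $I$ the function is affine with slope $\lesssim1$, by \eqref{eq:slope} and the construction. If $t\in\mathcal C$, there are points $s\uparrow t$ each of which lies in $\mathcal C$ or is an endpoint of some $I$. For these points, \eqref{eq:L1} gives
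\[ \kappa(t)-\kappa(s)\le\tilde\f(t)-\lim_{s'\downarrow s}\tilde\f(s')=\f(t)-\f(s)\le K(t-s).\]
The claim follows.

\medskip

\emph{Step 2. Changing the distance function.} Let $\rho$ be given by Proposition \ref{prop:rho}, and put
\[ \f_*(t)=t+\sum_{\tau\in\T,\ \tau<t}w_\tau .\]
Since $\{\rho>\tau\}=\D_\tau$ for $\tau\in\T$, the difference $\tilde\f\circ d-\f_*\circ\rho$ equals $\kappa\circ d-\rho$, which is Lipschitz. By Lemma \ref{lem:vert},
\begin{equation}\label{eq:step2}
\K(\tilde\f\circ d)\sim\K(\f_*\circ\rho)=W(\rho,\psi_*),
\end{equation}
where $\psi_*(z)=\max\{t\colon\f_*(t)\le z\}$. This function is nondecreasing and $1$-Lipschitz. The numbers $w_\tau$ are increments of $\f(t)-t$ over disjoint intervals. So \eqref{eq:reduction} gives $t\le\f_*(t)\le\f(t)$, and
\[ \psi(z)\le\psi_*(z)\le z,\qquad w:=\sum_{\tau\in\T}w_\tau\le t_*.\]

\medskip

\emph{Step 3. Tilting the walls.} Let $\psi_0(z)=\max\{z/2,z-w\}$ and $z_j=2^{1-j}t_*$ for $j\ge0$. Both $\psi_0$ and $\psi_*$ equal $z-w$ on $[z_0,\infty)$. We pass from one to the other in two moves.

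Define $\chi(z_j)=0$ for even $j$ and $\chi(z_j)=1$ for odd $j$. Interpolate affinely, and put $\chi=0$ on $\{0\}\cup[z_0,\infty)$. Set
\[ \psi_1=\chi\psi_*+(1-\chi)\psi_0.\]
Since $|\chi'(z)|\le2/z$ and $|\psi_*(z)-\psi_0(z)|\le z$, the function $\psi_1$ is $3$-Lipschitz. It equals $\psi_0$ outside the intervals $(z_{j+2},z_j)$ with $j$ even. It equals $\psi_*$ outside $(z_1,z_0)$ and the intervals $(z_{j+2},z_j)$ with $j$ odd.

Let $(z,z')$ be any of these intervals, and put $s=\psi(z)/2$ and $r=2z'$. On this interval, $\psi_0$, $\psi_1$ and $\psi_*$ take values in $[s,r/2]$. Moreover,
\[ 2s\le r\le4t_*,\qquad r\le8z=8\f(2s).\]
Proposition \ref{prop:rho}(2) therefore supplies a collar adapted to $\rho$ on $[s,r/2]$, with a uniform constant. Two applications of Lemma \ref{lem:horiz} give
\begin{equation}\label{eq:step3}
W(\rho,\psi_*)\sim W(\rho,\psi_1)\sim W(\rho,\psi_0)=\K(\psi_0^{-1}\circ\rho).
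\end{equation}
The function $\psi_0^{-1}\circ\rho$ is Lipschitz and comparable to $d$, so $\K(\psi_0^{-1}\circ\rho)\sim\K(d)$ by Lemma \ref{lem:vert}. Together with \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}, this completes the proof of Theorem \ref{thm:main}.\qed

\subsection{Assouad dimension}
The Assouad dimension of $\G$ is the infimum of the numbers $\beta$ for which $\G\cap B^2(x,r)$ can be covered by $C_\beta(r/s)^\beta$ discs of radius $s$, for all $x$ and all $0<s<r$.

\begin{proof}[Proof of Corollary \ref{cor:assouad}]
By Proposition \ref{prop:CA}, condition \eqref{eq:CA} holds. Fix $A>1$. For all small $t$ we have $At\le\f(t)$. Lemma \ref{lem:cover} with $\Lambda=1$ then covers each set $\G\cap B^2(x,At)$ by at most $CA$ discs of radius $t$, where $C$ is independent of $A$. Iterating this, and using the compactness of $\G$ for the large scales, we find that the dimension is at most $\log(CA)/\log A$. Let $A\to\infty$. The dimension is at least $1$ because $\G$ is connected.
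\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Discs and domains with the LQC property}
In the unit disc all the sets $\g_t$ are connected, and the center is the only $\mu$-critical point for $\mu<1$. Thus $\S(\B^2,\f)$ is a bi-Lipschitz sphere exactly when $\f(t)\gtrsim t$ and $\f(1)-\f(t)\lesssim1-t$ on $[0,1]$. In particular the gauge need not be absolutely continuous.

For gauges in the class $\mathcal F$, the LQC property leaves only one condition to check.

\begin{cor}\label{cor:LQC}
Suppose that $\Omega$ has the LQC property and $\f\in\mathcal F$. Then $\S(\Omega,\f)$ is a bi-Lipschitz sphere if and only if $\G$ is a $\f$-chord-arc curve.
\end{cor}

\begin{proof}
By \cite[Lemma 4.6]{V}, the LQC property implies that $\S(\Omega,\sqrt t)$ is LLC. By Proposition \ref{prop:LLC}, the gauge $\sqrt t$ satisfies \eqref{eq:L1} for some $K$. So there are no $1/K$-critical values below $1/(4K^2)$. The sets $\g_t$ are also connected for small $t$. Hence \eqref{eq:L1} and \eqref{eq:L2} impose no restriction on $\f$ for small $t$. For the other values of $t$ they hold after increasing $K$, since $\f$ is Lipschitz away from $0$. Now apply Theorem \ref{thm:main}.
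\end{proof}

A chord-arc curve satisfies \eqref{eq:CA} for every $\f\in\mathcal F$. Therefore all the quasisymmetric spheres of \cite[Theorem 1.2]{VW2} are bi-Lipschitz spheres.

\subsection{Homogeneous snowflakes}
We recall the curves of \cite[Section 5]{V}. Fix $p\in(1/4,1/2)$ and a set $\mathcal B$ of positive integers, and start from a regular $N$-gon of side $e_0$. At a step $n\in\mathcal B$, replace every edge by an outward von Koch arc of four edges of relative length $p$. At the other steps, divide every edge into four equal parts. The limit is a quasicircle $\G$. We take $N$ large and $p$ close to $1/4$, so that the enclosed domain $\Omega$ has the LQC property for every $\mathcal B$; see \cite[Section 7]{VW1} and the proof of \cite[Corollary 5.2]{V}.

After $n$ steps the edges have length $e_n=e_04^{-n}(4p)^{b(n)}$, where $b(n)$ is the number of elements of $\mathcal B\cap[1,n]$. The corresponding subarcs of $\G$ have diameter $\simeq e_n$, and by \eqref{eq:2pt} a disc of radius $e_n$ meets boundedly many of them. For $m\ge n$ and $x\in\G$, the least number of discs of radius $e_m$ that cover $\G\cap B^2(x,e_n)$ is therefore comparable to
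\[ 4^{m-n}=\frac{e_n}{e_m}(4p)^{b(m)-b(n)}.\]
By Corollary \ref{cor:LQC}, for $\f\in\mathcal F$ the surface $\S(\Omega,\f)$ is a bi-Lipschitz sphere if and only if
\begin{equation}\label{eq:snow}
\sup_{0<t\le R}\#\{n\in\mathcal B\colon t\le e_n\le\f(t)\}<\infty.
\end{equation}

Every sufficiently sparse infinite set $\mathcal B$ satisfies \eqref{eq:snow}. So for each $\f\in\mathcal F$, however steep at $0$, some domain with nonrectifiable boundary has a double dome that is a bi-Lipschitz sphere.

Finally, let $\mathcal B$ be the set of squares. Vellis showed that this curve has Assouad dimension $1$ but is not a weak chord-arc curve \cite[Section 5.2]{V}, so no power $t^\a$ with $\a<1$ gives a quasisymmetric sphere. Let $0<\beta<1$, and let $\f\in\mathcal F$ equal $t\exp((\log(1/t))^\beta)$ near $0$. For $t\simeq e_m$, the indices $n$ with $t\le e_n\le\f(t)$ form an interval of length $\simeq m^\beta$ that ends at $m+O(1)$. The number of squares in it stays bounded exactly when $\beta\le1/2$. Hence $\S(\Omega,\f)$ is a bi-Lipschitz sphere for $\beta\le1/2$, and is not a quasisymmetric sphere for $\beta>1/2$.

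\end{document}
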